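# Minnaert resonances of two nearly touching resonators, uniformly in the contrast and the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two subwavelength resonances of a pair of acoustic resonators in $\mathbb R^3$ with density contrast $\delta$, gap $\varepsilon$ and contact of order $m\ge2$. No relation between $\delta$ and $\varepsilon$ is assumed. The capacitance matrix needs a rank-one correction, which is a digamma function for sphere-like contact. The upper frequency saturates when $\varepsilon\lesssim\delta^{m/(m-1)}$. This gives the exact range of validity of the formulas of Ammari–Davies–Yu and Li–Zhao, and replaces them outside that range. We also obtain the radiative damping and the sharp size $(\varepsilon+\delta^{m/(m-1)})^{-1}$ of the gradient of the upper mode.

## 1. Introduction

### 1.1 Setting

Let $D_1^0,D_2\subset\mathbb R^3$ be bounded connected $C^{2,\alpha}$ domains whose closures meet only at $0$. Convexity is not needed. Near $0$ the domains are $\{x_3>h_1(x')\}$ and $\{x_3<h_2(x')\}$, where
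$$h:=h_1-h_2=H(x')+O(|x'|^{m+1}),\qquad |\nabla h_i|=O(|x'|^{m-1}).$$
Here $m\ge2$ is real, and $H$ is continuous, homogeneous of degree $m$ and positive away from $0$. Fix a small $R_0$ such that this description holds in $B_{10R_0}$. Put
$$D_1=D_1^0+(0,0,\varepsilon),\qquad D=D_1\cup D_2,\qquad \Omega=\mathbb R^3\setminus\overline D,$$
$$d=\varepsilon+h,\qquad B'=\{|x'|<R_0\}\subset\mathbb R^2.$$

Fix wave speeds $v,v_b>0$ and let $k=\omega/v$, $k_b=\omega/v_b$. A *resonance* is an $\omega\in\mathbb C$ for which the problem
$$(\Delta+k_b^2)u=0\text{ in }D,\qquad(\Delta+k^2)u=0\text{ in }\Omega,$$
$$u|_+=u|_-,\qquad \delta\,\partial_\nu u|_+=\partial_\nu u|_-\quad\text{on }\partial D$$
has a nonzero outgoing solution, called a *mode*. Constants in $O$, $\lesssim$ and $\asymp$ never depend on $\delta$ or $\varepsilon$.

For $b\in\mathbb R^2$ let $U_b$ equal $b_i$ on $D_i$, be harmonic in $\Omega$ and decay at infinity. The capacitance matrix is the symmetric matrix with $b\cdot\mathsf Cb=\int|\nabla U_b|^2$. With $\mathbf 1=(1,1)$ we have $\mathbf 1\cdot\mathsf C\mathbf 1=\operatorname{Cap}(D)\asymp1$. Set
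$$\mathsf V=\operatorname{diag}(|D_1|,|D_2|),\qquad \mathsf L=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad \varpi=\frac1{|D_1|}+\frac1{|D_2|}.$$
The vectors
$$\mathbf e_1=\frac{(1,1)}{\sqrt{|D|}},\qquad \mathbf e_2=\frac{(|D_2|,-|D_1|)}{\sqrt{|D_1||D_2||D|}}$$
are $\mathsf V$-orthonormal. Finally let
$$\rho_2(t)=|\log t|,\quad\kappa=\frac12\int_{S^1}\frac1H\qquad(m=2),$$
$$\rho_m(t)=t^{2/m-1},\quad\kappa=\int_{\mathbb R^2}\frac{dy}{1+H(y)}\qquad(m>2).$$

### 1.2 Previous results

For fixed $\varepsilon$, the resonances are $v_b\sqrt{\delta\lambda}+O_\varepsilon(\delta)$, where $\lambda$ is an eigenvalue of $\mathsf V^{-1}\mathsf C$. Their imaginary parts are also known for fixed geometry [5].

Ammari, Davies and Yu [1] studied small gaps between spheres. Li and Zhao [11] treated convex bodies with $H=\Lambda|x'|^m$. The main theorem of [11] gives $\omega_1\asymp\sqrt\delta$ and
$$\omega_2=\omega_2^{\rm cap}+O\big(\sqrt{\delta/\rho_m(\varepsilon)}+\delta\big),\qquad \omega_2^{\rm cap}:=v_b\sqrt{\delta\varpi\kappa\rho_m(\varepsilon)}. \tag{1.1}$$
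Both papers apply their formulas in the joint limit $\delta\rho_m(\varepsilon)\asymp\delta^\tau$, $0<\tau<1$. They conclude that $\omega_2\asymp\delta^{\tau/2}$ and that the upper mode has gradient of size $1/\varepsilon$.

Li and Zhang [10] extended the analysis to several resonators. The recent paper of Gong, Li and Zhang [6] notes that the fixed-geometry estimates need not be uniform in $\varepsilon$, and therefore lets $\delta\to0$ first. Uniform asymptotics are known for a different problem, one bubble near an interface of fixed contrast [4].

For static conduction, Batchelor and O'Brien [3] found by formal asymptotics that finite conductivity cuts off the logarithmic flux through a quadratic contact. See also Poladian [12] for spheres. The half-space model below is a variational form of the Batchelor–O'Brien model. I know of no earlier error bound for it that is uniform in both parameters, and of no uniform result for the two resonances.

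### 1.3 New results

Let $\mathcal H=\{\varphi\in L^6(\mathbb R^3_+):\nabla\varphi\in L^2\}$. For a weight $w\ge0$ on $\mathbb R^2=\partial\mathbb R^3_+$ define
$$S(w)=\inf_{\varphi\in\mathcal H}\Big\{\int_{\mathbb R^3_+}|\nabla\varphi|^2+\int_{\mathbb R^2}w(1-\varphi)^2\Big\}.$$
The conductance $\Gamma$ of the gap and its deficit $\Theta$ are defined by
$$W=\frac{2\delta}{d}1_{B'},\qquad\Gamma=\frac{S(W)}{2\delta},\qquad\Theta=\int_{B'}\frac{dx'}d-\Gamma .$$
The relevant scales are
$$\eta=\varepsilon+\delta^{m/(m-1)},\qquad r=\eta^{1/m},\qquad\rho=\rho_m(\eta),\qquad \ell=\begin{cases}\rho,&m=2,\\1,&m>2.\end{cases}$$
Note that $\delta\rho\ell\lesssim\delta|\log\delta|^2$ if $m=2$, and $\delta\rho\ell\le\delta^{1/(m-1)}$ if $m>2$.

**Theorem 1.** There are $\delta_0,\varepsilon_0,\omega_0>0$ such that the following holds for all $0<\delta<\delta_0$ and $0<\varepsilon<\varepsilon_0$. Let $\lambda_1<\lambda_2$ be the eigenvalues of $\mathsf V^{-1}(\mathsf C-\Theta\mathsf L)$. Then $\Gamma\asymp\rho$ and
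$$\lambda_1=\frac{\operatorname{Cap}(D)}{|D|}+O(1/\rho),\qquad\lambda_2=\varpi\Gamma+O(1).\tag{1.2}$$
The disc $|\omega|<\omega_0$ contains exactly four resonances $\omega_1,\omega_2,-\bar\omega_1,-\bar\omega_2$, and
$$\operatorname{Re}\omega_j=v_b\sqrt{\delta\lambda_j}\,\big(1+O(\delta\lambda_j\ell)\big),\tag{1.3}$$
$$\operatorname{Im}\omega_j=-\frac{\delta v_b^2}{8\pi v}\Big((\mathbf 1\cdot\mathsf C\mathbf e_j)^2+O\big(\rho^{-1}+\sqrt{\delta\rho}\big)\Big).\tag{1.4}$$

**Theorem 2.** In the same range of parameters:

(a) If $m=2$, then $\Gamma=\kappa|\log(\varepsilon+\delta^2)|+O(1)$. If moreover $H=\Lambda|x'|^2$, and $\psi$ denotes the digamma function, then
$$\Theta=\frac{2\pi}\Lambda\Big[\psi\Big(\frac12+\frac\delta{\sqrt{\Lambda\varepsilon}}\Big)-\psi\Big(\frac12\Big)\Big]+O(\delta\rho^2).\tag{1.5}$$

(b) If $m>2$, put $\Psi(s)=\frac12S\big(\frac2{s+H}\big)$. Then
$$\Gamma=\delta^{-\frac{m-2}{m-1}}\,\Psi\big(\varepsilon\delta^{-\frac m{m-1}}\big)+O\Big(1+\int_r^1t^{2-m}dt\Big).\tag{1.6}$$
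The error is $o(\rho)$ as $\eta\to0$, and it is $O(1)$ if $h=H$ near $0$. The function $\Psi$ is finite, positive and continuous on $[0,\infty)$. For $s>0$,
$$1-Cs^{1/m-1}\le\frac{\Psi(s)}{\kappa s^{2/m-1}}<1.\tag{1.7}$$

**Corollary 3.** Let $\delta,\varepsilon\to0$ in any manner.

(i) For $m=2$, $\omega_2/\omega_2^{\rm cap}\to1$ if and only if $\limsup|\log\varepsilon|/|\log\delta|\le2$. For $m>2$, it does so if and only if $\varepsilon\delta^{-m/(m-1)}\to\infty$.

(ii) If $\varepsilon\delta^{-m/(m-1)}\to0$, then
$$\omega_2=(1+o(1))\,v_b\begin{cases}\sqrt{2\varpi\kappa\,\delta|\log\delta|},&m=2,\\[2pt] \sqrt{\varpi\Psi(0)}\;\delta^{1/(2m-2)},&m>2.\end{cases}$$

(iii) For two unit balls,
$$(\operatorname{Re}\omega_2)^2=3v_b^2\delta\Big[\log\frac1{2\sqrt\varepsilon}-\psi\Big(\frac12+\frac\delta{\sqrt\varepsilon}\Big)+O\big(\varepsilon|\log\varepsilon|+\delta|\log\delta|^3\big)\Big].$$
If $\varepsilon/\delta^2\to0$, the bracket is $\log\frac1{2\delta}+o(1)$.

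Parts (i) and (ii) follow directly from the two theorems. For (iii), take $\Lambda=1$ and $\lambda_2=\frac3{4\pi}(\mathsf C_{11}-\mathsf C_{12}-2\Theta)$. Then use $\psi(\frac12)=-\gamma_E-2\log2$, where $\gamma_E$ is Euler's constant, and the classical expansion [1, §3]
$$\mathsf C_{11}-\mathsf C_{12}=2\pi\big(|\log\varepsilon|+2\gamma_E+2\log2\big)+O(\varepsilon|\log\varepsilon|).$$

In the joint limits considered in [1, 11], the predicted order $\omega_2\asymp\delta^{\tau/2}$ is therefore correct exactly when $\tau\ge1/(m-1)$. For spheres it fails for every $\tau\in(0,1)$. The iterated limit, with $\delta\to0$ first, is not affected.

**Theorem 4.** Fix $R$ with $\overline D\subset B_{R/2}$. Let $u$ be a mode for $\omega_j$ with $\int_D|u|^2=1$. For all small $\delta$ and $\varepsilon$, $\|\nabla u\|_{L^\infty(B_{R/2})}\lesssim1/\eta$. For $j=2$,
$$\|\nabla u\|_{L^\infty(\Omega\cap B_{R/2})}\asymp\frac1{\varepsilon+\delta^{m/(m-1)}}.$$

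We do not claim that the gradient bound is sharp for $j=1$. For a mirror-symmetric pair $\mathbf 1\cdot\mathsf C\mathbf e_2=0$, so (1.4) gives only an upper bound for $|\operatorname{Im}\omega_2|$ in that case.

In the proofs $\delta$ and $\varepsilon$ are small. We always have $\varepsilon\le r^m$, $\delta\le r^{m-1}$ and $r^{2-m}\le\rho$. At least one of the following holds:
$$\text{(A)}\quad\varepsilon\ge r^m/2,\qquad\qquad\text{(B)}\quad\delta\ge r^{m-1}/2.$$

## 2. The half-space problem

If $S(w)<\infty$, the infimum is attained, and truncation shows that the minimizer takes values in $[0,1]$. The functional $S$ is monotone, and
$$S(cw)\le cS(w)\quad(c\ge1),\qquad S(w)=t\,S\big(t\,w(t\,\cdot)\big)\quad(t>0).\tag{2.1}$$
For bounded $w\in L^{4/3}$ put
$$J_w(\varphi)=\int_{\mathbb R^2} w(2\varphi-\varphi^2)-\int_{\mathbb R^3_+}|\nabla\varphi|^2,\qquad T(w)=\sup_{\mathcal H}J_w .$$
The functional $T$ scales like $S$, and $T(w)>0$ unless $w=0$. The trace inequality $\|\varphi\|_{L^4(\mathbb R^2)}\lesssim\|\nabla\varphi\|_2$ and the definitions give
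$$T(w)\lesssim\|w\|_{4/3}^2,\qquad S(w)=\int w-T(w)\quad\text{if also }w\in L^1.\tag{2.2}$$
In particular $\Theta=T(W)/2\delta$. Write
$$I(t)=\int_{t<|x'|<R_0}\frac{dx'}d .$$

**Lemma 5.** We have $\Gamma\asymp\rho$. If $m=2$, then $\Gamma=I(r)+O(1)=\kappa\rho+O(1)$.

*Proof.* In case (A), test $S(W)$ with $0$. In case (B), test it with a cutoff equal to $1$ on $B_r$ and of energy $O(r)$. In both cases
$$\Gamma\le I(r)+Cr^{2-m}.$$
Monotonicity and (2.2), applied to $W1_{\{|x'|>t\}}$, give
$$\Gamma\ge I(t)-C\delta t^{3-2m}.$$

If $m=2$, take $t=r$. Since $|1/d-1/H|\lesssim\varepsilon|x'|^{-4}+|x'|^{-1}$, we have $I(r)=\kappa\rho+O(1)$.

If $m>2$, then $I(t)\asymp t^{2-m}$ for $r\le t\le R_0/2$. Take $t$ to be a large fixed multiple of $r$ and use $\delta\le r^{m-1}$. ∎

From now on $\varphi$ is the minimizer for $W$, and $q=W(1-\varphi)$. Then $0\le q\le W$ and
$$\int_{\mathbb R^3_+}\nabla\varphi\cdot\nabla z=\int_{\mathbb R^2}qz\qquad(z\in\mathcal H).\tag{2.3}$$
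Hence $\varphi(x)=\frac1{2\pi}\int q(y)|x-y|^{-1}dy$. Taking $z=\varphi$ gives $\int q=S(W)\lesssim\delta\rho$.

**Lemma 6.** We have $0\le\varphi\lesssim\delta\rho/(r+|x|)$. Moreover,
$$\int_{|x|<r}|\nabla\varphi|^2\lesssim\frac{(\delta\rho)^2}r,\qquad\int_{t<|x|<2t}|\nabla\varphi|^2\lesssim\frac{(\delta\rho)^2}t\quad(t\ge r).$$

*Proof.* Let $|x|\ge r$. The points $y$ with $|x-y|\ge|x|/2$ contribute $O(\delta\rho/|x|)$ to the potential. At the other points $q\lesssim\delta|x|^{-m}$, so they contribute $O(\delta|x|^{1-m})=O(\delta\rho/|x|)$.

Let $|x|\le r$. In case (B), $\varphi\le1\lesssim\delta\rho/r$. In case (A), $q\lesssim\delta r^{-m}$, and we split the integral at $|x-y|=r$.

For a cutoff $\zeta$, the choice $z=\zeta^2\varphi$ in (2.3) gives
$$\int\zeta^2|\nabla\varphi|^2\lesssim\int\varphi^2|\nabla\zeta|^2+\int q\zeta^2\varphi.$$
The energy bounds follow from the pointwise bound and $\int q\lesssim\delta\rho$. ∎

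Summing over dyadic shells, we obtain
$$\int|\nabla\varphi|^2\lesssim\frac{(\delta\rho)^2}r,\qquad\int_{B_1}|x|^{m-1}|\nabla\varphi|^2\lesssim(\delta\rho)^2\ell,\qquad\int_{B_1}|x|^2|\nabla\varphi|^2\lesssim(\delta\rho)^2.\tag{2.4}$$

### Proof of Theorem 2

Let $W_*=2\delta/(\varepsilon+H)$ on all of $\mathbb R^2$. On $B'$ we have $|W-W_*|\lesssim|x'|\min(W,W_*)$. Outside $B'$ we have $|W-W_*|\lesssim\delta|x'|^{-m}$.

**Part (b).** Use the minimizer for each of $W$ and $W_*$ as a test function for the other. Splitting the integral at $|x'|=r$ gives
$$|S(W)-S(W_*)|\lesssim r\big(S(W)+S(W_*)\big)+\delta\Big(1+\int_r^1t^{2-m}dt\Big).$$
Since $r$ is small, this implies $S(W_*)\lesssim\delta\rho$. The first term on the right is then $O(\delta r^{3-m})$, which is dominated by the second. If $h=H$ near $0$, we simply have $|S(W)-S(W_*)|\le\|W-W_*\|_1\lesssim\delta$. Scaling with $t=\delta^{1/(m-1)}$ in (2.1) gives (1.6).

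A cutoff function shows that $\Psi(0)<\infty$. Positivity holds because the infimum is attained. Continuity for $s>0$ follows from monotonicity and (2.1).

As $s\downarrow0$, a subsequence of minimizers converges weakly in $\mathcal H$, with traces converging almost everywhere. Lower semicontinuity and Fatou's lemma give $\Psi(0)\le\lim_{s\downarrow0}\Psi(s)$. The reverse inequality is monotonicity.

Finally, (1.7) is (2.2) for $w=2/(s+H)$, because $\int w=2\kappa s^{2/m-1}$ and $\|w\|_{4/3}^2=Cs^{3/m-2}$.

**Part (a).** The first assertion is Lemma 5. For (1.5), note that
$$|W-W_*|\lesssim\delta\min(|x'|^{-1},|x'|^{-2}).$$
Thus $\|W-W_*\|_{4/3}\lesssim\delta$, and Lemma 6 gives $\int|W-W_*|\varphi\lesssim\delta^2\rho^2$. For $z\in\mathcal H$ with $0\le z\le1$ we therefore have
$$|J_{W_*}(z)-J_W(z)|\lesssim\delta^2\rho^2+\delta\|\nabla(z-\varphi)\|_2.$$
Since $\varphi$ maximizes the quadratic functional $J_W$, also
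$$J_W(z)\le T(W)-\|\nabla(z-\varphi)\|_2^2 .$$
Such functions $z$ suffice to compute $T(W_*)$. Hence
$$T(W)=T(W_*)+O(\delta^2\rho^2).$$

Put $\mu=\delta/\sqrt{\Lambda\varepsilon}$ and $p(y)=2/(1+|y|^2)$. By scaling, $T(W_*)=\sqrt{\varepsilon/\Lambda}\;T(\mu p)$.

Let $y\mapsto\xi\in S^2$ be inverse stereographic projection, so that $d\sigma=p^2dy$ and $p=1-\xi_3$. Write the trace of $z$ as $p^{1/2}f(\xi)$. The Kelvin transform onto the unit ball turns $\int|\nabla z|^2$ into $\int_{B_1}|\nabla f|^2+\frac12\int_{S^2}f^2$. For a given trace the minimum is $\sum_{n\ge0}(n+\frac12)\|f_n\|^2$, where $f_n$ is the spherical-harmonic component of degree $n$. With $g=(1-\xi_3)^{-1/2}$, it follows that
$$T(\mu p)=\sup_f\sum_n\Big(2\mu\langle g_n,f_n\rangle-(n+\tfrac12+\mu)\|f_n\|^2\Big)=\sum_n\frac{\mu^2\|g_n\|^2}{n+\frac12+\mu}.$$
The expansion is legitimate because $g\in L^{4/3}(S^2)\subset H^{-1/2}(S^2)$.

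The generating function of the Legendre polynomials gives $g_n=\sqrt2P_n(\xi_3)$, so $\|g_n\|^2=4\pi/(n+\frac12)$. Therefore
$$T(\mu p)=4\pi\mu\big[\psi(\tfrac12+\mu)-\psi(\tfrac12)\big].$$
Since $\Theta=T(W)/2\delta$, this proves (1.5). ∎

## 3. The capacitance matrix at finite contrast

Let $a=1$ in $D$ and $a=\delta$ in $\Omega$. On $\mathcal D=\{u\in L^6(\mathbb R^3):\nabla u\in L^2\}$ put $E(u)=\int a|\nabla u|^2$. Let $\langle u\rangle$ be the vector of means of $u$ over $D_1$ and $D_2$. Define a symmetric matrix $\mathsf C^\delta$ by
$$\delta\,b\cdot\mathsf C^\delta b=\min\{E(u):\langle u\rangle=b\}.\tag{3.1}$$
Write
$$\beta=b_1-b_2,\qquad[w](x')=w(x',\varepsilon+h_1)-w(x',h_2),\qquad\mathsf M=\mathsf C-\Big(\int_{B'}\frac1d\Big)\mathsf L .$$
Thus $\mathsf C-\Theta\mathsf L=\mathsf M+\Gamma\mathsf L$. Let $G_t$ be the gap $\{|x'|<t,\ h_2<x_3<\varepsilon+h_1\}$.

**Lemma 7.** (i) For $w\in\mathcal D$,
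$$\int_\Omega\nabla U_b\cdot\nabla w=\beta\int_{B'}\frac{[w]}d+O\big(|b|\,\|w\|_{L^1(\partial D)}\big).$$
In particular $\mathsf M=O(1)$.

(ii) The quantity $\mathcal R(w)=\int_\Omega|\nabla w|^2-\int_{B'}[w]^2/d$ is nonnegative. Every $w\in H^1(D)$ has an extension in $\mathcal D$ with $\mathcal R(w)\lesssim\|w\|_{H^1(D)}^2$.

*Proof.* As in [11], we use the Keller-type function $\chi=(x_3-h_2)/d$ in $G_{2R_0}$. Since $|\nabla h_i|^2\lesssim|x'|^{2m-2}\lesssim d$, we have
$$|\nabla'\chi|\lesssim|x'|^{m-1}/d,\qquad|\Delta\chi|\lesssim1/d.$$

(i) The barrier $P=d\chi(1-\chi)$ satisfies $\Delta P=-2/d+O(1)\le-1/d$, because $R_0$ and $\varepsilon$ are small. The function $Z=U_b-b_2-\beta\chi$ vanishes on the two faces of the gap, and $|\Delta Z|\lesssim|b|/d$.

Outside $G_{R_0}$ we have $|\nabla U_b|\lesssim|b|$, by the maximum principle and Schauder estimates. So $|Z|\lesssim|b|P$ on the lateral boundary of $G_{2R_0}$. By the maximum principle the same bound holds throughout $G_{2R_0}$. Hence $|\nabla Z|\lesssim|b|$ on the faces.

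Let $n$ be the outer normal of $\Omega$. On the upper and lower faces respectively,
$$\partial_n\chi\,d\sigma=\pm\frac{1+|\nabla h_i|^2}{d}\,dx'=\Big(\pm\frac1d+O(1)\Big)dx'.$$
Green's formula gives the claim. Taking $w=U_b$ bounds $\mathsf M$.

(ii) Nonnegativity is the Cauchy–Schwarz inequality on vertical segments.

For the extension, continue $\chi$ to $\overline\Omega$ with values in $[0,1]$, equal to $1$ on $\partial D_1$, equal to $0$ on $\partial D_2$, and uniformly Lipschitz outside $G_{R_0}$. Let $w_i\in H^1(\mathbb R^3)$ extend $w|_{D_i}$ with comparable norm. Put $w=\chi w_1+(1-\chi)w_2$ in $\Omega$. The energy in $\Omega\setminus G_{R_0}$ is $O(\|w\|_{H^1(D)}^2)$.

In $G_{R_0}$ we have $|\nabla'\chi|\lesssim d^{-1/m}\lesssim1/|x|$. Hardy's inequality then gives the same bound for $\int_{G_{R_0}}|\nabla'w|^2$.

The function $\partial_3w-[w]/d$ has mean zero on each vertical segment, so
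$$\int_{G_{R_0}}|\partial_3w|^2=\int_{B'}\frac{[w]^2}d+\int_{G_{R_0}}\Big|\partial_3w-\frac{[w]}d\Big|^2 .$$
That function is bounded by $|\partial_3w_1|+|\partial_3w_2|$ plus the vertical average of this sum. The last integral is therefore $O(\|w\|_{H^1(D)}^2)$. ∎

**Proposition 8.** For all $b\in\mathbb R^2$,
$$|b\cdot(\mathsf C^\delta-\mathsf M-\Gamma\mathsf L)b|\lesssim\delta\big(|b|^2+\rho^2\ell\beta^2\big).$$

*Proof.* Write $u=U_b+w$ with $\langle w\rangle=0$, and put
$$F(w)=\int_D|\nabla w|^2+\delta\int_{B'}\frac{(\beta+[w])^2}d .$$
By Lemma 7(i),
$$E(u)=\delta\,b\cdot\mathsf Mb+F(w)+\delta\mathcal R(w)+O\big(\delta|b|\,\|w\|_{L^1(\partial D)}\big).\tag{3.2}$$

*An approximate minimizer.* The maps
$$\Phi_1(x)=(x',x_3-\varepsilon-h_1),\qquad\Phi_2(x)=(x',h_2-x_3)$$
flatten $D_1$ and $D_2$ near the origin. They preserve volume, and their differentials are isometries up to $O(|x'|^{m-1})$.

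Take $\zeta\in C_c^\infty(B_{3R_0})$ equal to $1$ on $B_{2R_0}$. On $D_i$ put
$$\varphi_i=(\zeta\varphi)\circ\Phi_i-c_i\theta_i.$$
Here $\theta_i\in C_c^\infty(D_i)$ is a fixed function of mean one, supported near $(0,0,\pm5R_0)$. The constant $c_i$ makes the mean of $\varphi_i$ vanish, so $c_i=O(\delta\rho)$ by Lemma 6.

Lemma 6, (2.4) and $\delta\le r$ give
$$\|\varphi_i\|_{L^1(\partial D_i)}\lesssim\delta\rho,\qquad\delta\|\varphi_i\|_{H^1(D_i)}^2\lesssim\delta^2\rho^2,\tag{3.3}$$
$$\int_{D_i}|\nabla\varphi_i|^2=\int_{\mathbb R^3_+}|\nabla\varphi|^2+O(\delta^2\rho^2\ell).\tag{3.4}$$
For $z\in H^1(D_i)$, test (2.3) with $\zeta\cdot(z\circ\Phi_i^{-1})$. This gives
$$\int_{D_i}\nabla\varphi_i\cdot\nabla z=\int_{B'}q\;z\circ\Phi_i^{-1}+O\big(\delta\rho\|z\|_{H^1(D_i)}\big).\tag{3.5}$$
In (3.5), the flattening error is controlled by the last bound in (2.4), and the terms containing $\nabla\zeta$ or $c_i$ by Lemma 6.

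Let $w_0=-\beta\varphi_1/2$ in $D_1$ and $w_0=\beta\varphi_2/2$ in $D_2$. Then $[w_0]=-\beta\varphi$ on $B'$, and (3.4) gives
$$F(w_0)=\tfrac12\beta^2S(W)+O(\delta^2\rho^2\ell\beta^2)=\delta\Gamma\beta^2+O(\delta^2\rho^2\ell\beta^2).$$

*Upper bound.* Extend $w_0$ by Lemma 7(ii), insert it in (3.2), and use (3.3).

*Lower bound.* Write an arbitrary competitor as $w=w_0+z$ on $D$, with $\langle z\rangle=0$. We have $\delta(\beta+[w_0])/d=\beta q/2$. So the terms of $F(w_0+z)$ that are linear in $z$ cancel, up to the error in (3.5). By Poincaré's inequality,
$$F(w)\ge F(w_0)+\|\nabla z\|_{L^2(D)}^2-C\delta\rho|\beta|\,\|\nabla z\|_{L^2(D)} .$$
Also $\mathcal R(w)\ge0$ and $\|w\|_{L^1(\partial D)}\lesssim\delta\rho|\beta|+\|\nabla z\|_{L^2(D)}$. Insert these bounds in (3.2) and complete the square in $\|\nabla z\|_{L^2(D)}$. ∎

In the basis $\mathbf e_1,\mathbf e_2$, the form $\mathsf M+\Gamma\mathsf L$ has matrix
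$$\begin{pmatrix}\operatorname{Cap}(D)/|D|&O(1)\\O(1)&\varpi\Gamma+O(1)\end{pmatrix}.$$
Since $\Gamma\asymp\rho$ is large, this proves (1.2).

By Proposition 8, $\mathsf C^\delta$ lies between the two forms
$$\mathsf M+\Gamma\mathsf L\pm C\delta(\mathrm{Id}+\rho^2\ell\,\mathsf L).$$
Since $\delta\rho\ell$ is small, their entries have the same orders of magnitude as above. For these two forms and for $\mathsf M+\Gamma\mathsf L$, the normalized lowest eigenvector thus has $\beta=O(1/\rho)$.

Let $\lambda_j^\delta$ be the eigenvalues of $\mathsf V^{-1}\mathsf C^\delta$. The min-max principle gives $\lambda_1^\delta=\lambda_1+O(\delta\ell)$ and $\lambda_2^\delta=\lambda_2+O(\delta\rho^2\ell)$. In summary,
$$\lambda_j^\delta=\lambda_j\big(1+O(\delta\lambda_j\ell)\big),\qquad b\cdot\mathsf C^\delta b\asymp|b|^2+\rho\beta^2.\tag{3.6}$$

## 4. Proof of Theorem 1

Functions are now complex valued. Fix $R$ with $\overline D\subset B_{R/2}$. Identify $X=H^1(B_R)$ with the functions in $\mathcal D$ that are harmonic outside $B_R$, and give $X$ the inner product $E(\cdot,\cdot)$. Put
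$$\|u\|_*=\|u\|_{L^2(B_R)}+\|u\|_{H^{1/2}(\partial B_R)},\qquad Q(u)=\frac1R\int_{\partial B_R}u .$$

The outgoing Dirichlet-to-Neumann map $N_k:H^{1/2}(\partial B_R)\to H^{-1/2}(\partial B_R)$ is holomorphic near $k=0$. It acts on constants as $-1/R+ik$, and on spherical harmonics of degree $n\ge1$ as $-(n+1)/R+O(k^2)$. A small $\omega$ is a resonance exactly when some nonzero $u\in X$ satisfies
$$E(u,z)=k_b^2\int_Du\bar z+\delta\,\mathfrak r_k(u,z)\qquad(z\in X),\tag{4.1}$$
where
$$\begin{aligned}\mathfrak r_k(u,z)&=k^2\int_{B_R\setminus D}u\bar z+\langle(N_k-N_0)u,z\rangle\\&=\frac{ik}{4\pi}Q(u)\overline{Q(z)}+O\big(|k|^2\|u\|_*\|z\|_*\big).\end{aligned}\tag{4.2}$$

### Location of the resonances

Since $a\ge\delta$, we have $\delta\|u\|_*^2\lesssim E(u)$. Poincaré's inequality gives $\|u-\langle u\rangle_i\|_{L^2(D_i)}^2\lesssim E(u)$. Both bounds are uniform in $\varepsilon$.

Let $K$ be the operator on $X$ of the form $\mathsf V\langle u\rangle\cdot\overline{\langle z\rangle}$. Then (4.1) reads
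$$\big(\mathrm{Id}-k_b^2K-\mathcal B(\omega)\big)u=0,\qquad\mathcal B(\omega)=i\omega\mathcal B_1+O(|\omega|^2).$$
Here $\mathcal B$ is holomorphic, and $\mathcal B_1$ is self-adjoint with norm $O(1)$.

The orthogonal complement of $\{\langle u\rangle=0\}$ consists of the minimizers in (3.1). So $K$ has rank two, with eigenvalues $1/(\delta\lambda_j^\delta)$ and orthonormal eigenvectors $f_j$. Put $\nu_j=v_b\sqrt{\delta\lambda_j^\delta}$ and
$$\mathsf G_{ij}(\omega)=E\big((\mathrm{Id}-\mathcal B(\omega))^{-1}f_j,f_i\big).$$
For small fixed $\omega_0$, the resonances in $|\omega|\le\omega_0$ are the zeros of
$$\mathcal F(\omega)=\det\big(\operatorname{diag}(\nu_1^2,\nu_2^2)-\omega^2\mathsf G(\omega)\big).$$

Since $\mathsf G=\mathrm{Id}+O(|\omega|)$,
$$|\mathcal F(\omega)-(\nu_1^2-\omega^2)(\nu_2^2-\omega^2)|\lesssim|\omega|^3(\nu_2^2+|\omega|^2).$$
We have $\nu_1\asymp\sqrt\delta$ and $\nu_2\asymp\sqrt{\delta\rho}$, so we may assume $4\nu_1\le\nu_2\le\omega_0/2$. Rouché's theorem gives four zeros in $|\omega|<\omega_0$, and exactly one in each disc $|\omega\mp\nu_j|<\nu_j/2$. Complex conjugation shows that the resonances are symmetric under $\omega\mapsto-\bar\omega$.

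Let $\omega_j$ be the zero near $\nu_j$, and let $j'$ be the other index. At $\omega=\omega_j$,
$$\nu_j^2-\omega^2\mathsf G_{jj}=\frac{\omega^4\mathsf G_{12}\mathsf G_{21}}{\nu_{j'}^2-\omega^2\mathsf G_{j'j'}}=O(\nu_j^6/\nu_2^2)=O(\nu_j^4).$$
Moreover $\mathsf G_{jj}=1+i\omega g_j+O(|\omega|^2)$, with $g_j$ real and bounded. Hence
$$\omega_j=\nu_j-\tfrac i2g_j\nu_j^2+O(\nu_j^3).\tag{4.3}$$
Together with (3.6), this proves (1.3).

### Imaginary parts

Let $u$ be a mode for $\omega=\omega_j$ with $\int_D|u|^2=1$, and write $b=\langle u\rangle=y_1\mathbf e_1+y_2\mathbf e_2$. Taking $z=u$ in (4.1) gives
$$E(u)\lesssim|\omega|^2,\qquad|y_1|^2+|y_2|^2=1+O(|\omega|^2).\tag{4.4}$$

Let $u^h\in X$ equal $u$ on $D$ and be harmonic in $\Omega$. Let $P_i\in\mathcal D$ equal $|u|$ on $D_i$ and be harmonic outside $\overline{D_i}$. Each $P_i$ involves only one body, so $\|P_i\|_{L^6}\lesssim\|u\|_{H^1(D_i)}\lesssim1$. The maximum principle gives $|u^h|\le P_1+P_2$. Interior estimates near $\partial B_R$ then give $\|u^h\|_*\lesssim1$.

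Testing (4.1) with $z=u-u^h$ yields $\|\nabla z\|_2^2\lesssim|k|(1+\|\nabla z\|_2)\|\nabla z\|_2$. Thus
$$\|u-u^h\|_*\lesssim|\omega|,\qquad\|u\|_*\lesssim1.\tag{4.5}$$

By Green's formula,
$$Q(u^h)=\int_\Omega\nabla u^h\cdot\nabla U_{\mathbf 1}=\int_\Omega\nabla u\cdot\nabla U_{\mathbf 1}.$$
Apply Lemma 7(i) to $U_{\mathbf 1}$ and $w=u-U_b$, and use (4.4). This shows that the last integral is $\mathbf 1\cdot\mathsf Cb+O(|\omega|)$. Hence $Q(u)=\mathbf 1\cdot\mathsf Cb+O(|\omega|)$. Note that $\mathbf 1\cdot\mathsf Cb=\mathbf 1\cdot\mathsf Mb=O(1)$.

The imaginary part of (4.1) with $z=u$ now gives
$$\operatorname{Im}\omega=-\frac{\delta v_b^2}{8\pi v}\big(|\mathbf 1\cdot\mathsf Cb|^2+O(|\omega|)\big).\tag{4.6}$$
The choice $z=U_{\mathbf 1}$ gives
$$\mathbf 1\cdot\mathsf Cb=\frac{k_b^2}\delta\sqrt{|D|}\,y_1+O(|\omega|).\tag{4.7}$$

If $j=2$, then (4.7) and (4.4) imply
$$y_1=O(1/\rho),\qquad|y_2|^2=1+O(\rho^{-2}+\delta\rho),\tag{4.8}$$
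and (4.6) becomes (1.4).

If $j=1$, then (3.6) and (4.4) give $\delta\rho|y_2|^2\lesssim E(u)\lesssim\delta$. So $|y_1|^2=1+O(\rho^{-1}+\delta)$. By (4.7), (4.3) and (1.2),
$$|\mathbf 1\cdot\mathsf Cb|^2=\frac{\operatorname{Cap}(D)^2}{|D|}+O(\rho^{-1}+\sqrt\delta).$$
The main term equals $(\mathbf 1\cdot\mathsf C\mathbf e_1)^2$, so (1.4) follows again. ∎

## 5. Proof of Theorem 4

### Lower bound

Let $j=2$, $b=\langle u\rangle$ and $e=\|\nabla u\|_{L^2(D)}$. By (4.8), $|\beta|^2=\varpi+O(\rho^{-2}+\delta\rho)$. The trace and Poincaré inequalities give
$$\|[u]-\beta\|_{L^4(B')}\lesssim e.\tag{5.1}$$

We claim that $e^2\lesssim r$. For $m>2$ this follows from $E(u)\lesssim\delta\rho\le r$.

For $m=2$, (4.1), (4.5) and Theorem 1 give $E(u)=\delta\varpi\Gamma+O(\delta)$. On the other hand, (5.1) and Hölder's inequality give
$$E(u)\ge e^2+\delta\int_{r<|x'|<R_0}\frac{|[u]|^2}d\ge e^2+\delta|\beta|^2I(r)-C\delta r^{-1/2}e .$$
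By Lemma 5, $e^2\lesssim\delta+\delta r^{-1/2}e$. Since $\delta\le r$, the claim follows.

By (5.1) there is now a point with $|x'|\le Cr$ at which $|[u]|\ge|\beta|/2$. At that point $d\lesssim\eta$. Hence $|\partial_3u|\gtrsim1/\eta$ somewhere in the gap.

### Two local estimates uniform in the contrast

**Lemma 9.** There is $t_0>0$ with the following property. Suppose $-\operatorname{div}(a\nabla u)=af$ in a ball $B_t$ with any centre and $t\le t_0$.

(i) If $|f|\le|u|+f_0$ for a constant $f_0\ge0$, then
$$\sup_{B_{t/2}}|u|\lesssim t^{-3/2}\|u\|_{L^2(B_t)}+t^2f_0.$$

(ii) If $B_t$ meets at most one of $D_1,D_2$, then
$$\sup_{B_{t/2}}|\nabla u|\lesssim t^{-1}\operatorname{osc}_{B_t}u+t\sup_{B_t}|f|.$$

*Proof.* Rescale to $t=1$.

(i) We run De Giorgi's iteration twice. Normalize so that $|f|\le|u|+1$ and $\int_{B_1}|u|^2\le\theta$, where $\theta$ is a small constant. For $0\le\tau\le\frac12$ let $w_\tau=(|u|-1-\tau)_+$ and
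$$X_\tau=\int_{B_{1-\tau}\cap D}w_\tau^2,\qquad Y_\tau=\int_{B_{1-\tau}\setminus D}w_\tau^2,\qquad Z_\tau=X_\tau/\delta+Y_\tau .$$
Let $\zeta$ cut off between $B_{1-\tau-\sigma}$ and $B_{1-\tau}$. Multiply the equation by $\zeta^2w_{\tau+\sigma}\bar u/|u|$, integrate and take real parts. This gives
$$\int a|\nabla(\zeta w_{\tau+\sigma})|^2\lesssim\sigma^{-2}(X_\tau+\delta Y_\tau).$$

The scale-invariant inequality $\|g\|_6\lesssim\|\nabla g\|_2$ holds in $\mathbb R^3$. It also holds in each $D_i$ for functions supported in a ball of original radius at most $t_0$. With the inequalities of Hölder and Chebyshev we obtain
$$X_{\tau+\sigma}\lesssim\sigma^{-4}(X_\tau+\delta Y_\tau)X_\tau^{2/3},\qquad Z_{\tau+\sigma}\lesssim\sigma^{-4}Z_\tau^{5/3}.$$

Recall the standard iteration lemma. A nonincreasing $g\ge0$ satisfying $g_{\tau+\sigma}\lesssim\sigma^{-4}g_\tau^{5/3}$ on an interval of length $\frac14$ vanishes at the right end, provided it is small at the left end.

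Suppose $X_{1/4}>\delta\theta$. Then $\delta Y_\tau\le X_\tau$ on $[0,\frac14]$, and the iteration lemma gives $X_{1/4}=0$, a contradiction. Hence $Z_{1/4}\le2\theta$. A second application gives $Z_{1/2}=0$, that is, $|u|\le\frac32$ on $B_{1/2}$.

(ii) Subtract a constant from $u$, and put $n_0=\operatorname{osc}u+\sup|f|$. The solution is $C^{1,\alpha}$ up to the single interface from each side, by classical transmission regularity [9]. Let $n_D$ and $n_\Omega$ be its $C^{1,\alpha}$ norms on the two sides in $B_{3/4}$, weighted by the distance to $\partial B_{3/4}$ as in [7, Ch. 4].

The Schauder estimate for the Neumann problem in $D$ gives $n_D\lesssim\delta n_\Omega+n_0$. The estimate for the Dirichlet problem in $\Omega$ gives $n_\Omega\lesssim n_D+n_0$. For small $\delta$, these imply $n_D+n_\Omega\lesssim n_0$. ∎

The mode satisfies the equation of Lemma 9 with $|f|\le|u|$. By (4.5) and Lemma 9(i), both $u$ and $f$ are $O(1)$ in $B_{3R/4}$.

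### A Lipschitz estimate across the gap

At scales larger than $d/\delta$ the gap has little effect on the solution. We exploit this by an excess-decay iteration in the style of Avellaneda–Lin [2] and Armstrong–Smart [8].

**Lemma 10.** Assume (B). Let $|x'|\le r$, $p=(x',h_2(x'))$ and $s_*=d(x')/\delta$. Then
$$\operatorname{osc}_{B_s(p)}u\lesssim s/r\qquad(s_*\le s\le r).$$

*Proof.* Put
$$\gamma(s)=(s_*/s+s/r)^{1/2},\qquad\mathcal O(s)=1+s^{-1}\operatorname{osc}_{B_{8s}(p)}u.$$
Let $s_*\le s\le r$, so that $s\le\gamma\lesssim1$. By (B), on the disc $|y'-x'|<s$ we have
$$d(y')\lesssim d(x')+s^m\lesssim\delta s\gamma^2,\qquad|\nabla h_i(y')|\lesssim d(y')^{1/2}\lesssim\gamma.\tag{5.2}$$
Caccioppoli's inequality gives
$$e_s^2:=\int_{B_{4s}(p)}a|\nabla u|^2\lesssim s^3\mathcal O(s)^2.$$

*Step 1: collapsing the gap.* Define
$$\Pi(y)=\begin{cases}(y',y_3-\varepsilon-h_1)&\text{in }D_1,\\(y',0)&\text{in the gap},\\(y',y_3-h_2)&\text{in }D_2.\end{cases}$$
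Let $\tilde u=u\circ\Pi^{-1}$ off the plane $y_3=0$. Its jump across that plane is $[u]$. Write $\tilde B_s=B_s((x',0))$. Then $B_{s/2}(p)\subset\Pi^{-1}(\tilde B_s)\subset B_{4s}(p)$.

*Step 2: harmonic approximation.* Let $\xi\in C_c^\infty(\tilde B_s)$ with $\|\Delta\xi\|_2=1$. Then
$$\|\nabla\xi\|_2\lesssim s,\qquad\|\xi\|_\infty+\|\nabla\xi(\cdot,0)\|_{L^2(\mathbb R^2)}\lesssim s^{1/2}.$$
Test the equation with $\xi\circ\Pi$, which is constant on the vertical segments of the gap. By (5.2), the contribution of the gap and the flattening error are both $O(\gamma se_s)$. The source term is $O(s^{7/2})$. Hence
$$\Big|\int_{y_3\ne0}\nabla\tilde u\cdot\nabla\xi\Big|\lesssim\gamma se_s+s^{7/2}.$$
By (5.2) and Cauchy–Schwarz on vertical segments, $\|[u]\|_{L^2(|y'-x'|<s)}\lesssim\gamma s^{1/2}e_s$. Integration by parts on the two half-balls gives
$$\Big|\int\tilde u\,\Delta\xi\Big|\lesssim\gamma s^{5/2}\mathcal O(s).$$
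By Weyl's lemma, the harmonic functions in $L^2(\tilde B_s)$ form the orthogonal complement of $\Delta C_c^\infty(\tilde B_s)$. So $\tilde u$ is within $C\gamma s^{5/2}\mathcal O(s)$ of a harmonic function in $L^2(\tilde B_s)$.

*Step 3: iteration.* Let
$$A(s)=s^{-5/2}\min_{l\text{ affine}}\|\tilde u-l\|_{L^2(\tilde B_s)},$$
and let $P(s)=|\nabla l|$ for the minimizing $l$. For a small fixed $\vartheta\le1/32$,
$$\begin{aligned}A(\vartheta s)&\le\tfrac12A(s)+C\gamma(s)\mathcal O(s),\\ P(\vartheta s)&\le P(s)+CA(s),\\ \mathcal O(\vartheta s)&\le C\big(1+A(s)+P(s)+\gamma(s)\mathcal O(s)\big).\end{aligned}$$
The first line follows from Step 2 and interior estimates for harmonic functions. The second follows by comparing the two affine minimizers. For the third, apply Lemma 9(i) on $B_{s/2}(p)$ to $u-c$, where $c$ is the mean of $\tilde u$ on $\tilde B_s$. The gap occupies a fraction $O(\gamma^2)$ of that ball, and $|u-c|\le s\mathcal O(s)$ there.

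Use the index $n$ for values at $s_n=\vartheta^nr$, and put $\mathcal U_n=1+P_n+2CA_n$. As long as $s_n\ge s_*$,
$$\mathcal U_{n+1}\le\mathcal U_n+2C^2\gamma_n\mathcal O_n,\qquad\text{and hence}\qquad\mathcal O_{n+1}\lesssim\mathcal U_0+\sum_{i\le n}\gamma_i\mathcal O_i .$$
The sum of the $\gamma_i$ over these scales is $O(1)$, being bounded by two geometric series. Since $u$ is bounded, $\mathcal U_0+\mathcal O_0\lesssim1/r$. The discrete Gronwall inequality gives $\mathcal O_n\lesssim1/r$. ∎

### Upper bound

For $x\in B_{R/2}$ let $t=\max_i\operatorname{dist}(x,D_i)$. The ball $B_t(x)$ meets at most one body. Fix a small constant $c_1>0$.

If $t\ge c_1\eta$, Lemma 9(ii) on $B_{c_1\eta}(x)$ gives $|\nabla u(x)|\lesssim1/\eta$.

If $t<c_1\eta$, then $x$ is near the origin. With $p=(x',h_2(x'))$ we have $d(x')\le4t$ and $|x-p|\le2t$. For small $c_1$ this forces $|x'|\le r$ and $\varepsilon<\eta/2$, so (B) holds. The radius $s=4t/\delta$ satisfies $s_*\le s\le r$, and $B_t(x)\subset B_s(p)$. Lemmas 9(ii) and 10 give
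$$|\nabla u(x)|\lesssim\frac s{rt}+t\lesssim\frac1{\delta r}\lesssim\frac1\eta .$$
This completes the proof of Theorem 4. ∎

## References

1. H. Ammari, B. Davies, S. Yu, *Close-to-touching acoustic subwavelength resonators: eigenfrequency separation and gradient blow-up*, Multiscale Model. Simul. 18 (2020), 1299–1317; arXiv:2001.04888.
2. M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
3. G. K. Batchelor, R. W. O'Brien, *Thermal or electrical conduction through a granular material*, Proc. R. Soc. Lond. A 355 (1977).
4. H. Diao, L. Li, M. Sini, *Interface-shifted Minnaert resonances*, arXiv:2609.37423.
5. F. Feppon, H. Ammari, *Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies*, Stud. Appl. Math. 149 (2022).
6. Y. Gong, H. Li, J. Zhang, *Subwavelength resonances and localization in finite resonator chains with a size defect*, arXiv:2611.19990.
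7. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
8. S. N. Armstrong, C. K. Smart, *Quantitative stochastic homogenization of convex integral functionals*, Ann. Sci. Éc. Norm. Supér. 49 (2016).
9. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
10. H. Li, J. Zhang, *Resonant frequencies distribution for multiple closely spaced subwavelength resonators*, arXiv:2506.08522.
11. H. Li, Y. Zhao, *The interaction between two close-to-touching convex acoustic subwavelength resonators*, arXiv:2305.13789.
12. L. Poladian, *Asymptotic behaviour of the effective dielectric constants of composite materials*, Proc. R. Soc. Lond. A 426 (1989).
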